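\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dup}{\mathbf{d}}
\newcommand{\ddown}{\mathbf{z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\ui}{\underline{i}}
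\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}

\title{M\"obius transformations of algebras appearing in categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elias and Qi showed that $\sltwo$ acts by derivations, with integral divided powers, on KLR
algebras, on the type $A$ Hecke category, and on categorified quantum $\sltwo$ and its thick
calculus. We give a short proof of their theorem, by letting fractional linear substitutions of the
polynomial generators act on each category.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The theorem of Elias and Qi}

This paper concerns four graded $2$-categories, each taken over $\Z$.
\begin{itemize}
\item The Khovanov--Lauda--Rouquier (KLR) category $\UC^+(\gln)$ of \cite{KL09,KL11,Rou08}, or more
generally $\UC^+(\mathfrak g)$ for an oriented simply laced diagram.
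\item The diagrammatic Hecke category $\HC=\HC(S_n)$ of \cite{EK10}.
\item The categorified quantum group $\UC=\UC(\sltwo)$ of \cite{Lau10}.
\item Its thick calculus $\dot\UC$, from \cite{KLMS}.
\end{itemize}
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{EQ21}}]\label{thm:main}
The $2$-morphism spaces of each of these categories carry operators $\dup$, $\hh$, $\ddown$ of
degrees $2$, $0$, $-2$ with the following properties.
\begin{enumerate}
\item All three are derivations for both vertical and horizontal composition.
\item We have $\hh(f)=(\deg f)f$ for homogeneous $f$, and $(\dup,\hh,-\ddown)$ is an $\sltwo$ triple.
\item Divided powers exist over $\Z$: there are operators $\dup^{(k)}$ with $k!\,\dup^{(k)}=\dup^k$
and $\dup^{(k)}\dup^{(l)}=\binom{k+l}{k}\dup^{(k+l)}$, and likewise for $\ddown$.
\end{enumerate}
\end{thm}

The original proof has three layers. The derivation $\dup$ is imported from
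\cite{KQ15,EQ16a,EQ16b,EQ20}, where it is tested against the defining relations, among them the
Zamolodchikov relation in $\HC$ and the bubble, curl and decomposition relations in $\UC$. The
derivation $\ddown$ is tested against the relations in \cite{EQ21}, with the help of an $\sltwo$
action on symmetric functions. Finally, integrality of $\dup^k/k!$ needs its own calculations, found
in \cite[\S 8]{EQ20} and \cite[Lemma A.3]{EQ16a}. We use none of these results.

\subsection{The group behind the derivations}

On $\Z[x]$ one has $\dup=x^2\frac{\pa}{\pa x}$ and $\ddown=\frac{\pa}{\pa x}$. These vector fields
integrate to the M\"obius transformations $x\mapsto x/(1-tx)$ and $x\mapsto x+t$. We construct the
action of the group rather than the Lie algebra, working with power series over $\Z$. The Leibniz
rule, the $\sltwo$ relations and the divided powers are then all read off from coefficients.

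Two observations make the group action easy to construct. The first is that a M\"obius
transformation multiplies $x_k-x_l$ by a unit which factors as a function of $x_k$ times a function
of $x_l$. Because of this, most generators are simply rescaled by units. The second is that the
remaining generators, which are one of the two $6$-valent vertices and half of the cups and caps,
are accounted for by inverting a matrix of other morphisms. A formal deformation of an invertible
matrix is invertible, so nothing has to be computed for them.

\begin{example}
The substitution $x\mapsto x/(1-tx)$ will send the nilHecke crossing $\tau$ to
$(1-tx_1)\tau(1-tx_2)$. This one formula says that $\dup(\tau)=-x_1\tau-\tau x_2$, that
$\dup^{(2)}(\tau)=x_1\tau x_2$, and that the higher divided powers kill $\tau$.
\end{example}

\begin{rem}
Several ingredients have a history. Khovanov and Qi \cite[\S 3.1]{KQ15} obtain $\dup$ on the nilHecke
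algebra from a twisted polynomial module, and Beliakova and Cooper \cite{BC18} induce Steenrod
operations in the same way. Khovanov and Rozansky \cite{KR16} let the positive Witt algebra act on
Bott--Samelson bimodules, and the introduction of \cite{EQ20} points out that this induces a
differential on morphisms. Our \S\ref{sec:KLR} and \S\ref{sec:hecke} are group versions of these
constructions. Encoding divided powers in an automorphism goes back to Hasse and Schmidt, and is the
reason for the term ``$\mathbb G_a$-equivariant algebra'' in \cite{EQ20}. Power series substitutions
in the dots are familiar from \cite{BK09,Rou08,BSW20}.
\end{rem}

\begin{rem}
Later work has enlarged the Lie algebra. Qi, Robert, Sussan and Wagner \cite{QRSW} let half of the
Witt algebra act on foams. Grlj and Lauda \cite{GL25} do the same for simply laced categorified
quantum groups, over a field in which $2$ is invertible, and recover the $\sltwo$ action on $\UC$
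there. See also Remark \ref{rem:KM}.
\end{rem}

\subsection{Inputs and outline}

Beyond the definitions, we quote three standard facts about the categories themselves. They are the
faithfulness of the polynomial representation of a KLR algebra (Theorem \ref{thm:polyrep}), the
faithfulness of the functor from $\HC$ to bimodules (Theorem \ref{thm:bim}), and the agreement of
Lauda's definition of $\UC$ with Rouquier's (Theorem \ref{thm:brundan}). None of them involves
derivations or divided powers.

In \S\ref{sec:basics} we define M\"obius actions, and show that Theorem \ref{thm:main} holds for any
category which has one (Proposition \ref{prop:differentiate}). The four remaining sections construct
such an action on the four categories (Theorems \ref{thm:KLR}, \ref{thm:hecke}, \ref{thm:U} and
\ref{thm:thick}), and this proves Theorem \ref{thm:main}. Each also has a remark, not needed for the
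proof, comparing the resulting operators with those of \cite{EQ21}.

\section{M\"obius actions}\label{sec:basics}

\subsection{Action on polynomials}

Let $K=\Z[[t_1,t_2]]$ and $\mm=(t_1,t_2)$. For an abelian group $V$ write $\wh V=V[[t_1,t_2]]$. A
$K$-linear map $\wh V\to\wh W$ is $\mm$-adically continuous, so it is the same thing as a power
series of additive maps $V\to W$. Set
\[ G=\{g\in SL_2(K)\mid g\equiv 1 \bmod \mm\}. \]
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ define
\begin{equation}\label{eq:mobius}
g(x)=\frac{ax+c}{bx+d},\qquad u_g(x)=bx+d .
\end{equation}
Since $u_g(x)\equiv1 \bmod \mm$, it is a unit in $\wh{\Z[x]}$, and $g(x)$ lies in $\wh{\Z[x]}$. Let
$R=R_n=\Z[x_1,\dots,x_n]$. We write $g(-)$ for the $K$-algebra endomorphism of $\wh R$ which sends
each $x_k$ to $g(x_k)$. It commutes with $S_n$.

In terms of row vectors, \eqref{eq:mobius} for $h\in G$ reads $(x,1)h=u_h\cdot(h(x),1)$. Apply the
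endomorphism $g$ to this equation and multiply by $u_g$. The left side becomes $(x,1)gh$, so
\begin{equation}\label{eq:cocycle}
(gh)(f)=g(h(f))\quad\text{for } f\in\wh R,\qquad\qquad u_{gh}=u_g\cdot g(u_h).
\end{equation}
We abbreviate $u_g(x_k)$ to $u_k$. A \emph{factor} is a monomial $U=\prod u_k^{n_k}$, with the
$n_k\in\Z$ independent of $g$, and its \emph{exponent} is $\sum n_k$. The second identity in
\eqref{eq:cocycle} is inherited by every factor. Hence $f\mapsto U\,g(f)$ is also an action of $G$
on $\wh R$.

Because $ad-bc=1$, we have
\begin{equation}\label{eq:key}
g(x_k)-g(x_l)=\frac{x_k-x_l}{u_ku_l}.
\end{equation}
Thus the Demazure operator $\pa_k=(x_k-x_{k+1})^{-1}(1-s_k)$ satisfies
\begin{equation}\label{eq:demazure}
g\,\pa_k\,g^{-1}=u_ku_{k+1}\,\pa_k=\pa_k\,u_ku_{k+1}.
\end{equation}

\subsection{From the group to the Lie algebra}

Let $\CC$ be a graded $\Z$-linear $2$-category, whose $2$-morphism spaces include the maps of all
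degrees. Monoidal categories are the case of one object. Form $\wh\CC$ by replacing each
$2$-morphism space $V$ with $\wh V$. A \emph{functor} $\CC\to\wh\CC$ will mean a linear strict
$2$-functor which is the identity on objects and $1$-morphisms. It extends uniquely to a $K$-linear
endofunctor of $\wh\CC$.

\begin{lem}\label{lem:inverse}
Let $\rho$ be an invertible matrix of $2$-morphisms in $\CC$. Any matrix over $\wh\CC$ which is
congruent to $\rho$ modulo $\mm$ is invertible. Two functors which agree on the entries of $\rho$
agree on the entries of $\rho^{-1}$.
\end{lem}

\begin{proof}
If $\nu\equiv0\bmod\mm$, then $\rho(1-\nu)$ has inverse $\sum_{k\ge0}\nu^k\rho^{-1}$. The second
claim is the uniqueness of inverses.
\end{proof}

\begin{defn}\label{defn:mobius}
An action of $G$ on $\wh\CC$ by $K$-linear functors is a \emph{M\"obius action} if $\CC$ is generated
by homogeneous $2$-morphisms of the following three kinds.
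\begin{enumerate}
\item \emph{Variables}: endomorphisms $x$ of degree $2$ on which $G$ acts by \eqref{eq:mobius}.
\item Morphisms $f$ with $g(f)=U\circ f\circ U'$. Here $U$ and $U'$ are factors in variables placed
on the target and source of $f$, and their exponents add up to $-\deg f$.
\item Entries of $\rho^{-1}$, where $\rho$ is an invertible matrix whose entries are built from
generators of the first two kinds.
\end{enumerate}
\end{defn}

By Lemma \ref{lem:inverse}, a functor is determined by its values on generators of the first two
kinds.

\begin{prop}\label{prop:differentiate}
If $\wh\CC$ has a M\"obius action, then the conclusions of Theorem \ref{thm:main} hold for $\CC$.
\end{prop}

\begin{proof}
For $p\in\mm$ and $r\in1+\mm$ consider
\[
g_+(p)=\begin{pmatrix}1&-p\\0&1\end{pmatrix},\qquad
g_0(r)=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix},\qquad
g_-(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix}.
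\]
Let $\theta$ be any substitution of elements of $\mm$ for $t_1$ and $t_2$. For homogeneous $f$ in
$\CC$ we have
\[ g_0(r)(f)=r^{\deg f}f,\qquad \theta(g(f))=\theta(g)(f). \]
Indeed, each equation compares two functors, and holds on generators of the first two kinds by
\eqref{eq:mobius}. By the second equation, $g_\pm(t_1)(f)$ does not involve $t_2$, and its
coefficients define operators $\dup^{(k)}$ and $\ddown^{(k)}$ on $\CC$ itself such that
\[
g_+(p)(f)=\sum_{k\ge0}p^k\,\dup^{(k)}(f),\qquad g_-(p)(f)=\sum_{k\ge0}p^k\,\ddown^{(k)}(f)
\qquad\text{for all } p\in\mm.
\]
Taking $p=0$ gives $\dup^{(0)}=\ddown^{(0)}=\id$. Put $\dup=\dup^{(1)}$ and $\ddown=\ddown^{(1)}$,
and let $\hh$ be the degree operator. Since $g_\pm(t_1)$ respects both compositions, its linear term
is a derivation for both. So is $\hh$, because $\CC$ is graded.

The rest follows from three identities of $2\times2$ matrices:
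\begin{align*}
g_\pm(t_1)\,g_\pm(t_2)&=g_\pm(t_1+t_2),\\
g_0(r)\,g_\pm(t_1)&=g_\pm(r^{\pm2}t_1)\,g_0(r) &&\text{for } r=1+t_2,\\
g_-(t_2)\,g_+(t_1)&=g_+(rt_1)\,g_0(r)\,g_-(rt_2) &&\text{for } r=(1-t_1t_2)^{-1}.
\end{align*}
The coefficient of $t_1^kt_2^l$ in the first gives $\dup^{(k)}\dup^{(l)}=\binom{k+l}{k}\dup^{(k+l)}$,
whence $\dup^k=k!\,\dup^{(k)}$, and likewise for $\ddown$. The coefficient of $t_1$ in the second
shows that $\dup$ and $\ddown$ have degrees $2$ and $-2$, so $[\hh,\dup]=2\dup$ and
$[\hh,\ddown]=-2\ddown$. The coefficient of $t_1t_2$ in the third gives
$\ddown\dup=\dup\ddown+\hh$, which is $[\dup,-\ddown]=\hh$.
\end{proof}

\begin{rem}\label{rem:readoff}
We have $u_g(x)=1-px$ for $g=g_+(p)$, and $u_g(x)=1$ for $g=g_-(p)$. So $\dup(x)=x^2$ and
$\ddown(x)=\id$ on a variable. A generator of the second kind is killed by $\ddown$, and each
$u_k^{n}$ in its formula contributes a term $-nx_k$, in the same position, to $\dup$.
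\end{rem}

\section{M\"obius action on the KLR algebra}\label{sec:KLR}

\subsection{Reminders: the polynomial representation}

Fix a quiver without loops, with $m_{ij}$ arrows from $i$ to $j$. The monoidal category $\UC^+$ has
an object $\EC_{\ui}$ for each sequence $\ui=(i_1,\dots,i_n)$ of vertices. Its morphisms are
generated by dots $x_k$ of degree $2$ and crossings $\tau_k\colon\EC_{\ui}\to\EC_{s_k\ui}$. Write
$(i,j)=(i_k,i_{k+1})$. The crossing has degree $-2$ if $i=j$. Otherwise it has degree
$m_{ij}+m_{ji}$, and the double crossing equals $(x_k-x_{k+1})^{m_{ij}}(x_{k+1}-x_k)^{m_{ji}}$. These
are the signs used in \cite[\S 4.1]{EQ21}.

\begin{thm}[{\cite[\S 2.3]{KL09}, \cite[\S 3.2]{Rou08}}]\label{thm:polyrep}
There is a faithful representation of $\UC^+$ which sends $\EC_{\ui}$ to a copy $P_{\ui}$ of $R_n$.
Dots act by multiplication. The crossing $\tau_k$ acts by $\pa_k$ if $i=j$, and by
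$(x_{k+1}-x_k)^{m_{ij}}s_k$ if $i\ne j$.
\end{thm}

\subsection{Construction of the action}

\begin{defn}\label{defn:KLR}
Put $\langle i,j\rangle=\delta_{ij}-m_{ij}$. Let $g\in G$ act on $\wh P_{\ui}$ by
\[ f\mapsto J_{\ui}\,g(f),\qquad J_{\ui}=\prod_{p<q}u_p^{\langle i_p,i_q\rangle}, \]
and on $K$-linear maps between these spaces by conjugation.
\end{defn}

\begin{thm}\label{thm:KLR}
This restricts to a M\"obius action on $\wh\UC^+$, in which the dots are variables and
\begin{equation}\label{eq:KLR}
g(\tau_k)=\begin{cases}u_k\,\tau_k\,u_{k+1}&\text{if } i=j,\\[2pt]
u_k^{-m_{ij}-m_{ji}}\,\tau_k&\text{if } i\ne j.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
Multiplication by $x_k$ is conjugated to multiplication by $g(x_k)$. For the crossing, write
$J_{\ui}=u_k^{\langle i,j\rangle}L_{\ui}$, where $L_{\ui}$ collects the pairs $p<q$ other than
$(k,k+1)$. As $s_k$ permutes these pairs, $s_k(L_{\ui})=L_{s_k\ui}$. Hence
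$\tau_kL_{\ui}=L_{s_k\ui}\tau_k$, and these terms cancel in the conjugation. By \eqref{eq:demazure}
and \eqref{eq:key}, what remains is
\[
u_k\,(\tau_k\,u_ku_{k+1})\,u_k^{-1}\quad\text{if } i=j,\qquad\qquad
u_k^{-m_{ji}}\,(u_ku_{k+1})^{-m_{ij}}\,\tau_k\,u_k^{m_{ij}}\quad\text{if } i\ne j.
\]
In the second case $\tau_ku_k=u_{k+1}\tau_k$, so both expressions agree with \eqref{eq:KLR}.

Thus $G$ sends the generators into $\wh\UC^+$, and so acts on $\wh\UC^+$ by Theorem
\ref{thm:polyrep}. The formula for a generator is unchanged when strands are added on either side,
so the action is monoidal. The exponents in \eqref{eq:KLR} add up to $-\deg\tau_k$.
\end{proof}

\begin{rem}
By Remark \ref{rem:readoff}, $\dup$ sends a crossing to $-x_1\tau-\tau x_2$, to $x_1\tau$, or to $0$,
according as its colors are equal, adjacent or distant. This is the action of \cite[\S 4.1]{EQ21}.
\end{rem}

\section{M\"obius action on the Hecke category}\label{sec:hecke}

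\subsection{Reminders: Bott--Samelson bimodules}

Let $B_i=R\ot_{R^{s_i}}R$, with $1\ot1$ in degree $-1$. We write tensor products over $R$ by
juxtaposition, so that $B_{i_1}\cdots B_{i_r}$ is spanned by tensors $f_0\ot\cdots\ot f_r$, and
$s_{i_k}$-invariant polynomials slide across the $k$-th tensor sign. For such a bimodule $X$ let
$1_X=1\ot\cdots\ot1$. The element $c_i=x_i\ot1-1\ot x_{i+1}$ of $B_i$ commutes with $R$.

The generators of $\HC$ correspond to the following bimodule maps \cite{EK10}. The boxes are
multiplication by $x_k$ on $R$. The univalent vertices, of degree $1$, and the trivalent vertices, of
degree $-1$, are
\begin{align*}
\mu_i&\colon B_i\to R, & f\ot f'&\mapsto ff', &
\Delta_i&\colon B_i\to B_iB_i, & f\ot f'&\mapsto f\ot1\ot f',\\
\iota_i&\colon R\to B_i, & 1&\mapsto c_i, &
\nabla_i&\colon B_iB_i\to B_i, & f\ot f'\ot f''&\mapsto f\,\pa_i(f')\ot f''.
\end{align*}
There are also $4$-valent vertices $B_iB_j\to B_jB_i$ for $|i-j|>1$, and $6$-valent vertices
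$\phi_{ij}\colon B_iB_jB_i\to B_jB_iB_j$ for $|i-j|=1$. These have degree $0$ and send
$1\ot\cdots\ot1$ to $1\ot\cdots\ot1$.

\begin{thm}[\cite{EK10,EW16}]\label{thm:bim}
This monoidal functor from $\HC$ to $R$-bimodules is faithful.
\end{thm}

Over $\mathbb C$ this is part of \cite[Theorem 1]{EK10}. It follows over $\Z$ because the morphism
spaces of $\HC$ are free, by the double leaves theorem \cite[\S 6]{EW16}.

For $|i-j|=1$ define the pitchforks
\[
\alpha_{ij}=(\id\ot\iota_j\ot\id)\Delta_i\colon B_i\to B_iB_jB_i,\qquad
\beta_{ij}=\nabla_i(\id\ot\mu_j\ot\id)\colon B_iB_jB_i\to B_i .
\]
The usual decomposition of $B_iB_jB_i$ in $\HC$ \cite{EK10} consists of the relations
\begin{equation}\label{eq:pitchfork}
\beta_{ij}\alpha_{ij}=-\id,\qquad \phi_{ij}\alpha_{ij}=0,\qquad \beta_{ji}\phi_{ij}=0,\qquad
\phi_{ji}\phi_{ij}-\alpha_{ij}\beta_{ij}=\id .
\end{equation}
Equivalently, the following maps between $B_iB_jB_i\oplus B_j$ and $B_jB_iB_j\oplus B_i$ are mutually
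inverse:
\begin{equation}\label{eq:rhohecke}
\rho_{ij}=\begin{pmatrix}\phi_{ij}&\alpha_{ji}\\ \beta_{ij}&0\end{pmatrix},\qquad
\rho_{ij}^{-1}=\begin{pmatrix}\phi_{ji}&-\alpha_{ij}\\ -\beta_{ji}&0\end{pmatrix}.
\end{equation}

\subsection{Construction of the action}

Bott--Samelson bimodules are free of finite rank on either side, so adjoining $t_1,t_2$ commutes with
the tensor products above.

\begin{defn}\label{defn:hecke}
Let $g\in G$ act on $\wh B_{i_1}\cdots\wh B_{i_r}$ by
\[ g(f_0\ot\cdots\ot f_r)=u_{i_1}g(f_0)\ot\cdots\ot u_{i_r}g(f_{r-1})\ot g(f_r), \]
and on $\wh R$-bimodule maps by conjugation.
\end{defn}

The formula is well defined because $g$ commutes with $S_n$, and is an action by \eqref{eq:cocycle}.
It is semilinear over $\wh R$ on both sides, and diagonal on tensor products. Therefore conjugation
takes bimodule maps to bimodule maps, and respects both compositions.

\begin{thm}\label{thm:hecke}
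This restricts to a M\"obius action on $\wh\HC$. The boxes are variables, the $4$-valent vertices and
the vertices $\phi_{i+1,i}$ are fixed, and
\begin{equation}\label{eq:onecolor}
g(\mu_i)=u_i^{-1}\mu_i,\qquad g(\iota_i)=\iota_i\,u_{i+1}^{-1},\qquad
g(\Delta_i)=u_i^{\mathrm{mid}}\,\Delta_i,\qquad g(\nabla_i)=\nabla_i\,u_{i+1}^{\mathrm{mid}} .
\end{equation}
Here ``mid'' means multiplication in the middle slot of $B_iB_i$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:bim}, it is enough to show that each generator is sent into $\wh\HC$ and is of
one of the three kinds. This is clear for boxes.

\emph{One color.} The formulas for $\mu_i$ and $\Delta_i$ are immediate from Definition
\ref{defn:hecke}. For $\nabla_i$, the middle slot receives $u_iu_{i+1}$ from \eqref{eq:demazure} and
$u_i^{-1}$ from the action on the source. For $\iota_i$, the identity \eqref{eq:key} for the two
elements $x_i\ot1$ and $1\ot x_{i+1}$ gives
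\[ g(c_i)=u_i\cdot u_i^{-1}\,c_i\,u_{i+1}^{-1}=c_i\,u_{i+1}^{-1}. \]
In all four cases the exponent is minus the degree.

\emph{Distant colors.} The bimodule $X=B_iB_j$ is generated by $1_X$, and $g(1_X)=u_iu_j1_X$. The same
holds for $B_jB_i$, so the $4$-valent vertex commutes with $g$.

\emph{Adjacent colors.} To lighten the notation take the colors to be $1$ and $2$. Let $X=B_2B_1B_2$
and $Y=B_1B_2B_1$, and put
\[ v=\alpha_{21}(1\ot1)=1\ot c_1\ot1=x_11_X-1\ot1\ot x_2\ot1 . \]
The elements $1_X$ and $v$ generate $X$ as a bimodule. Indeed, $R=R^{s_1}\oplus x_1R^{s_1}$ and $x_1$
is $s_2$-invariant, so the second slot can be emptied into its neighbors. Then
$R=R^{s_2}\oplus x_2R^{s_2}$ reduces the third slot to $1$ or $x_2$.

By \eqref{eq:onecolor} the factors from $\iota_1$ and $\Delta_2$ cancel, so $\alpha_{21}$ commutes
with $g$ and $g(v)=u_2v$. Sliding invariant polynomials, and using $u_k=bx_k+d$, we also find
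\begin{align*}
g(1_X)&=u_2\ot u_1\ot u_2\ot1=u_1u_2\,(1\ot1\ot u_2\ot1)=u_1u_2\,(u_11_X-bv),\\
g(1_Y)&=u_1\ot u_2\ot u_1\ot1=u_1\ot u_1u_2\ot1\ot1=u_1^2u_2\,1_Y .
\end{align*}
Now $\phi_{21}(1_X)=1_Y$, and $\phi_{21}(v)=0$ by \eqref{eq:pitchfork}. So $g\circ\phi_{21}$ and
$\phi_{21}\circ g$ agree on both generators of $X$, and $\phi_{21}$ is fixed.

The last generator $\phi_{12}$ is an entry of $\rho_{21}^{-1}$. By what we have shown, $g(\rho_{21})$
is a matrix over $\wh\HC$ congruent to $\rho_{21}$ modulo $\mm$. By Lemma \ref{lem:inverse} its
inverse, which is $g(\rho_{21}^{-1})$, has entries in $\wh\HC$ too.
\end{proof}

\begin{rem}
Differentiating \eqref{eq:onecolor}, we see that $\dup$ multiplies $\mu_i$, $\iota_i$, $\Delta_i$,
$\nabla_i$ by $x_i$, $x_{i+1}$, $-x_i^{\mathrm{mid}}$, $-x_{i+1}^{\mathrm{mid}}$ respectively. It
kills the $4$-valent vertices and one of the $6$-valent vertices, and its value on the other is then
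forced by \eqref{eq:rhohecke}. This is the action of \cite[\S 5.1]{EQ21}.
\end{rem}

\section{M\"obius action on Lauda's category}\label{sec:U}

\subsection{Reminders: Rouquier's presentation}

The objects of $\UC$ are the weights $\lambda\in\Z$. Its $1$-morphisms are generated by
$\EC\one_\lambda\colon\lambda\to\lambda+2$ and $\FC\one_\lambda\colon\lambda\to\lambda-2$.

\begin{thm}[{\cite[Main Theorem]{Bru16}}]\label{thm:brundan}
The $2$-morphisms of $\UC$ are generated by the upward dot $x$, the upward crossing $\tau$, and
\[
\eta_\lambda\colon\one_\lambda\to\EC\FC\one_\lambda\ \text{ of degree } 1-\lambda,\qquad
\varepsilon_\lambda\colon\FC\EC\one_\lambda\to\one_\lambda\ \text{ of degree } 1+\lambda,
\]
together with the entries of a formal inverse for each matrix $\rho_\lambda$ below. The relations are
as follows.
\begin{enumerate}
\item[(U1)] The morphisms $x$ and $\tau$ satisfy the relations of $\UC^+$ for the quiver with one
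vertex.
\item[(U2)] $(\EC\varepsilon_\lambda)\circ(\eta_{\lambda+2}\EC)=\id_{\EC\one_\lambda}$ and
$(\varepsilon_\lambda\FC)\circ(\FC\eta_{\lambda+2})=\id_{\FC\one_{\lambda+2}}$.
\item[(U3)] The formal inverse is a two-sided inverse of $\rho_\lambda$.
\end{enumerate}
Here $\sigma=(\varepsilon\EC\FC)\circ(\FC\tau\FC)\circ(\FC\EC\eta)$, and
\begin{align*}
\rho_\lambda&=\big(\sigma,\ (x^k\FC)\circ\eta_\lambda\big)_{0\le k<\lambda}\colon
\FC\EC\one_\lambda\oplus\one_\lambda^{\oplus\lambda}\to\EC\FC\one_\lambda &&\text{if }\lambda\ge0,\\
\rho_\lambda&=\big(\sigma,\ \varepsilon_\lambda\circ(\FC x^k)\big)^{T}_{0\le k<-\lambda}\colon
\FC\EC\one_\lambda\to\EC\FC\one_\lambda\oplus\one_\lambda^{\oplus(-\lambda)} &&\text{if }\lambda\le0.
\end{align*}
\end{thm}

Brundan's theorem holds over any commutative ground ring. He states it with the other cup and cap.
The two forms are exchanged by the symmetry of $\UC$ which reflects diagrams in a horizontal line and
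reverses orientations \cite[\S 5.6]{Lau10}. The precise entries of $\rho_\lambda$ will play no role.

\subsection{Construction of the action}

\begin{defn}\label{defn:U}
For $g\in G$ let $u=u_g(x)$, an automorphism of $\EC$ in $\wh\UC$. Define $g(x)$ by
\eqref{eq:mobius}, and set
\begin{equation}\label{eq:U}
g(\tau)=u_1\tau u_2,\qquad g(\eta_\lambda)=(u^{\lambda-1}\FC)\circ\eta_\lambda,\qquad
g(\varepsilon_\lambda)=\varepsilon_\lambda\circ(\FC u^{-\lambda-1}).
\end{equation}
\end{defn}

\begin{thm}\label{thm:U}
These formulas extend uniquely to a M\"obius action on $\wh\UC$.
\end{thm}

\begin{proof}
The proposed images satisfy (U1) by Theorem \ref{thm:KLR}. In each relation of (U2), the cup
contributes $u^{\lambda+1}$ and the cap contributes $u^{-\lambda-1}$. The first composite becomes
$u^{\lambda+1}\circ\id\circ u^{-\lambda-1}=\id$. In the second, the two factors meet on the middle
strand and cancel. Next, the proposed images are congruent modulo $\mm$ to the generators, so the
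image of $\rho_\lambda$ is congruent to $\rho_\lambda$. It is invertible by Lemma \ref{lem:inverse},
and (U3) is satisfied by sending $\rho_\lambda^{-1}$ to its inverse.

Thus each $g$ defines a functor $\UC\to\wh\UC$. The equation $(gh)(f)=g(h(f))$ holds for
$f=x,\tau,\eta_\lambda,\varepsilon_\lambda$ by \eqref{eq:cocycle}, hence for all $f$ by Lemma
\ref{lem:inverse}. Likewise $1\in G$ acts trivially. The exponents in \eqref{eq:U} are minus the
degrees.
\end{proof}

\begin{rem}
We find that $\dup$ multiplies $\eta_\lambda$ by $(1-\lambda)x$ and $\varepsilon_\lambda$ by
$(1+\lambda)x$, while $\ddown$ kills both. A derivation of $\UC$ is determined by its values on
$x,\tau,\eta,\varepsilon$. So $\dup$ is the operator $\pa_1$ of \cite{EQ16a}, and we have the action
of \cite[\S 6.4]{EQ21}.
\end{rem}

\begin{rem}\label{rem:KM}
For any quiver without loops, the Kac--Moody $2$-category is presented by the KLR relations, zigzag
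relations between a cup and a cap of opposite degrees, and the inversion of certain matrices
\cite[Definition 1.1]{Bru16}. Place $u^{-\deg}$ on the upward leg of each generating cup and cap.
The proof above then applies without change, so Theorem \ref{thm:main} holds for these $2$-categories
as well.
\end{rem}

\section{M\"obius action on the thick calculus}\label{sec:thick}

\subsection{Reminders: splitters and mergers}

Fix $m\ge1$ and $\lambda\in\Z$. In $\End(\EC^m\one_\lambda)$, let $\psi$ be the crossing diagram of
the longest element of $S_m$, and let $y=\prod_kx_k^{m-k}$. In the polynomial representation of the
nilHecke algebra, $\psi$ acts by
\begin{equation}\label{eq:w0}
\pa_{w_0}=\prod_{k<l}(x_k-x_l)^{-1}\sum_{w\in S_m}\operatorname{sgn}(w)\,w .
\end{equation}
Hence $\psi$ commutes with symmetric polynomials, and $\psi y\psi=\psi$ because $\pa_{w_0}(y)=1$. For
$f\in\End(\EC^m\one_\lambda)$, let $f^*\in\End(\one_\lambda\FC^m)$ be its rotation by a half turn,
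formed by attaching $m$ nested cups $\eta$ below $f$ and $m$ nested caps $\varepsilon$ above it.
Rotation reverses composition, so $\psi^*y^*\psi^*=\psi^*$.

The thick calculus $\dot\UC$ is obtained from $\UC$ by adjoining an image $\EC^{(m)}$ for each
idempotent $y\psi$, and an image $\FC^{(m)}$ for its rotation; see \cite{KLMS} and
\cite[\S 7]{EQ21}. In terms of generators and relations, one adds a splitter
$S\colon\EC^{(m)}\to\EC^m$ and a merger $M\colon\EC^m\to\EC^{(m)}$, both of degree $-\binom m2$,
subject to
\begin{equation}\label{eq:thickrel}
SM=\psi,\qquad MyS=\id .
\end{equation}
This says exactly that $yS$ and $M$ are the inclusion and projection for $y\psi$, with $S=\psi(yS)$.
One does the same for $\FC^{(m)}$, using $\psi^*$ and $y^*$.

\subsection{Construction of the action}

Let $J=\prod_ku_k^{m-k}$ and $J'=\prod_ku_k^{k-1}$. Both have exponent $\binom m2$, and
$JJ'=\prod_{k<l}u_ku_l$ is symmetric.

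\begin{lem}\label{lem:w0}
In $\wh\UC$ the downward dots are variables, and we have $g(\psi)=J\psi J'$ and
$g(\psi^*)=J^*\psi^*J'^*$.
\end{lem}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:w0} we have $g\,\pa_{w_0}g^{-1}=\pa_{w_0}JJ'$ on $\wh R_m$. The twist
in Definition \ref{defn:KLR} is $J$, so $g(\psi)=J(\psi JJ')J^{-1}=J\psi J'$.

The region to the right of the $k$-th strand of $\EC^m\one_\lambda$ has weight $\lambda+2(m-k)$.
Applying \eqref{eq:U} to the nested cups and caps gives
\[
g(f^*)=(N^{-1}g(f)N)^*,\qquad N=\prod_ku_k^{\lambda+1+2(m-k)}=J^2\,(u_1\cdots u_m)^{\lambda+1}.
\]
In particular $g(x_k^*)=g(x_k)^*$. Symmetric factors commute with $\psi$, so
$N^{-1}g(\psi)N=J^{-1}\psi\,(JJ')\,J=J'\psi J$. Rotating this gives the last formula.
\end{proof}

\begin{defn}\label{defn:thick}
For upward strands set $g(S)=JS$ and $g(M)=MJ'$. For downward strands set $g(S)=J^*S$ and
$g(M)=MJ'^*$.
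\end{defn}

\begin{thm}\label{thm:thick}
These formulas extend the action of Theorem \ref{thm:U} to a M\"obius action for $\dot\UC$.
\end{thm}

\begin{proof}
We treat upward strands; for downward strands, put a star on $\psi$, $y$, $J$ and $J'$ throughout.
Lemma \ref{lem:w0} says that $g(S)g(M)=g(\psi)$, which is the first relation of \eqref{eq:thickrel}.
Applying $g$ to the equation $\psi y\psi=\psi$ of $\UC$ therefore gives
\[ g(S)\,\big(g(M)g(y)g(S)\big)\,g(M)=g(S)g(M). \]
Now $g(S)$ has the left inverse $MyJ^{-1}$, and $g(M)$ has the right inverse $J'^{-1}yS$. Cancelling
them leaves $g(M)g(y)g(S)=\id$, the second relation. So $g$ defines a functor. The group law holds on
$S$ and $M$ by \eqref{eq:cocycle}, and the exponents are minus the degrees.
\end{proof}

\begin{rem}
On upward strands, $\dup$ multiplies the splitter by $-\sum(m-k)x_k$ and the merger by
$-\sum(k-1)x_k$, while $\ddown$ kills both. These are the formulas of \cite[\S 7]{EQ21}.
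\end{rem}

All four categories now have M\"obius actions, and Proposition \ref{prop:differentiate} completes the
proof of Theorem \ref{thm:main}. \qed

\end{document}
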